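\documentclass[12pt]{article}
\usepackage{amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the non-saturation formula\\ for the random graph $d$-process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $d$-process builds a graph on $n$ vertices by inserting random edges for as long as this can be done without creating a degree larger than $d$. Ruci\'nski and Wormald proved that, for fixed $d\ge2$, the probability that it stops short of $\lfloor dn/2\rfloor$ edges is asymptotic to $(d-1)/\log n$ if $dn$ is even, and to $(d-1)(d-2)/\log^2n$ if $dn$ is odd. We give a short, self-contained proof. It estimates the degrees at a single moment and then follows one approximate martingale to the last step. The two parities are treated together, and the proof gives an explicit error term.
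\end{abstract}

\section{Introduction}\label{s:intro}

Fix an integer $d\ge2$. In a graph of maximum degree at most $d$, call a vertex \emph{unsaturated} if its degree is below $d$, and call a pair of distinct vertices \emph{available} if they are unsaturated and non-adjacent. The \emph{$d$-process} starts from $n$ isolated vertices and repeatedly turns a uniformly random available pair into an edge. It ends when the graph is \emph{stuck}, that is, has no available pair. The unsaturated vertices of a stuck graph are pairwise adjacent, so there are at most $d$ of them.

The final graph has at most $N=\lfloor dn/2\rfloor$ edges, and the process \emph{saturates} if it has exactly $N$. Let $F$ be the event that it does not. In response to a question of Erd\H os, Ruci\'nski and Wormald~\cite{RW92} showed that $\pr(F)\to0$ as $n\to\infty$. Three decades later they found the rate of convergence, which they had conjectured for even $dn$.

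\begin{theorem}[{\cite[Theorem 1.2]{RW}}]\label{t:RW}
For fixed $d\ge2$,
$$
\pr(F)\sim\begin{cases}\dfrac{d-1}{\log n}&\text{if $dn$ is even},\\[3mm]
\dfrac{(d-1)(d-2)}{\log^2n}&\text{if $dn$ is odd}.\end{cases}
$$
\end{theorem}

Our aim is a simpler proof of this theorem. We obtain it in a slightly sharper form. Write $[a]_i=a(a-1)\cdots(a-i+1)$, with $[a]_0=1$, and put
$$
r=2\quad\text{if $dn$ is even},\qquad r=3\quad\text{if $dn$ is odd}.
$$
Note that $r\le d$ in both cases.

\begin{theorem}\label{t:main}
For fixed $d\ge2$,
$$
\pr(F)=\frac{[d-1]_{r-1}}{\log^{r-1}n}+O\left(\frac{(\log\log n)^{r+1}}{\log^rn}\right).
$$
\end{theorem}

To explain the proof, suppose that the graph has $N-t$ edges, one vertex $v$ has degree $d-r$, all other unsaturated vertices have degree $d-1$, and no two unsaturated vertices are adjacent. Then there are $2t-1$ unsaturated vertices. Until $v$ is hit, the process just matches them at random, so $v$ is left over with probability $1/(2t-1)$.

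The proof in~\cite{RW}, the only earlier one we know of, ends with this calculation. It is applied there when $t$ is a small power of $\log n$, so that the graph is likely to have at most one vertex like $v$. Most of the work lies in getting that far. It requires higher moments of the number of discarded balls in a balls-in-bins model, a change of time from balls to edges, factorial moments of the degree counts for small $t$, and several estimates for edges between unsaturated vertices. A separate analysis for each parity follows.

We use the factor $1/(2t-1)$ much earlier, when vertices of degree $d-r$ are still numerous enough to be counted by Chebyshev's inequality (Section~\ref{s:degrees}). The number of them that have not been hit since, divided by $2t-1$, is nearly a martingale, and at $t=1$ it is nearly the indicator of $F$ (Section~\ref{s:sat}). The errors in both statements are bounded by the same weighted count of small vertex sets, and we need only its expectation (Section~\ref{s:survival}). None of the steps listed above is then required.

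Two of our ingredients originate in~\cite{RW}. The model in Section~\ref{s:clock} is their bin $d$-process run in continuous time, a standard device for urn problems (see Holst~\cite{Holst}). Lemma~\ref{l:survival} is a version of their Survival Lemma \cite[Lemma 2.1]{RW}, valid down to the last step and proved here by a short supermartingale argument. No result of~\cite{RW} is assumed.

Much more is known about the degrees than we need or reprove. Their evolution throughout the process is described in~\cite{RW}, and Hofstad~\cite{Hof} found the joint limit law of the times at which the minimum degree increases, using differential equations. In another direction, R\'ath, Sz\H oke and Warnke~\cite{RSW} determined the local limit of the process. Harangi and M\'arton~\cite{HM} used this limit to show that for $d\ge31$ the final graph is not contiguous to the uniformly random $d$-regular graph.

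Throughout, $n$ is large, implied constants depend only on $d$, and
$$
L=\log n,\qquad \ell=\log\log n.
$$
A vertex of degree $j$ is said to have $d-j$ \emph{vacancies}. As in~\cite{RW}, a graph with $N-t$ edges has \emph{deficit} $t$. The total number of vacancies in such a graph is
\begin{equation}\label{vac}
dn-2(N-t)=2t+r-2.
\end{equation}

\subsection{The clock $d$-process}\label{s:clock}

Give the vertices independent clocks, each ringing at the points of a Poisson process of rate~$1$, and start with the empty graph. A ring at a vertex of current degree $d$ is ignored. The other rings are grouped into consecutive pairs, and the first ring of a pair \emph{waits} until the second occurs. At that moment the two vertices are joined if they are distinct and non-adjacent. Otherwise the pair is \emph{rejected}.

Put $T=L-5\ell$, and let $\tau$ be the first time in $[T,\infty)$ at which no ring is waiting. It is almost surely finite, since a waiting vertex eventually rings again. Let $H$ be the graph at time $\tau$.

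\begin{lemma}\label{l:equiv}
The edges of the clock process, in order of appearance, form a $d$-process. Given $H$, those added after time $\tau$ form a $d$-process started from $H$.
\end{lemma}

\begin{proof}
The graph does not change while a ring waits. Hence, from any state with no waiting ring, the next pair consists of two independent uniformly random unsaturated vertices. Unless the graph is stuck, the first pair not to be rejected is therefore a uniformly random available pair. The second assertion follows from the strong Markov property at $\tau$.
\end{proof}

\section{Vertex degrees at one moment}\label{s:degrees}

Let $t_0$ be the deficit of $H$. For a vertex $v$ that is unsaturated in $H$, define its \emph{excess}
$$
x(v)=d-1-\deg_H(v),
$$
and for a set $S$ of such vertices put $x(S)=\sum_{v\in S}x(v)$. Excess is always measured in $H$, and does not change as later edges arrive. Let $X_i$ be the number of vertices of excess $i$.

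\begin{lemma}\label{l:degrees}
With probability $1-O(L^{-3})$,
\begin{equation}\label{typical}
t_0=\Theta(L^{d+4})\quad\text{and}\quad
\frac{X_i}{2t_0}=\big(1+O(\ell/L)\big)\frac{[d-1]_i}{L^i}\quad\text{for }0\le i\le d-1.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y_i$ be the number of clocks that ring exactly $d-1-i$ times by time $T$. It is binomial, with mean
$$
\mu_i=ne^{-T}\frac{T^{d-1-i}}{(d-1-i)!}=L^5\frac{T^{d-1-i}}{(d-1-i)!}\ge L^5.
$$
By Chebyshev's inequality, $\pr(|Y_i-\mu_i|>\mu_i/L)\le L^2/\mu_i\le L^{-3}$.

Let $B$ be the number of pairs rejected by time $T$. A rejection requires a ring at the waiting vertex or at one of its at most $d-1$ neighbours. So rejections occur at rate at most $d$ at all times, and $\ex B\le dT$. By Markov's inequality, $\pr(B>L^4)\le dL^{-3}$.

Set aside the vertices in these $B$ pairs and in the pair, if any, that is in progress at time $T$. Any other vertex whose clock rings $j$ times by time $T$ has degree $\min\{j,d\}$ in $H$. Thus $|X_i-Y_i|\le2B+2$, and with probability $1-O(L^{-3})$ we have $X_i=(1+O(1/L))\mu_i$ for every $i$. Since $\mu_i/\mu_0=[d-1]_i/T^i$, equation~\eqref{vac} then gives
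$$
2t_0+r-2=\sum_{i=0}^{d-1}(i+1)X_i=\big(1+O(1/L)\big)\mu_0.
$$
Now \eqref{typical} follows from $\mu_0=\Theta(L^{d+4})$ and $T=(1+O(\ell/L))L$.
\end{proof}

\section{Survival of small sets of vertices}\label{s:survival}

The clocks are no longer needed. From here to the last step of the proof of Theorem~\ref{t:main}, we condition on a graph $H$ satisfying~\eqref{typical}, and omit this from the notation.

Put $H_{t_0}=H$. For $t=t_0,\dots,2$, obtain $H_{t-1}$ from $H_t$ by adding a uniformly random available pair, or set $H_{t-1}=H_t$ if $H_t$ is stuck. Then $H_t$ has deficit at least $t$, and exactly $t$ if it is not stuck. In view of Lemma~\ref{l:equiv},
$$
F=\{H_1\text{ is stuck}\}.
$$

Write $U=U_t$ for the number of unsaturated vertices of $H_t$, and $A=A_t$ for the number of available pairs. If $H_t$ is stuck, it has at most $d^2$ vacancies, so $t\le d^2/2$. If it is not stuck, then
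\begin{equation}\label{UA}
2t/d\le U\le 2t+1\qquad\text{and}\qquad A=\Omega(t^2).
\end{equation}
Indeed, the bounds on $U$ follow from~\eqref{vac}, and $A\ge\max\{1,U(U-d)/2\}$.

Say that a set of vertices is \emph{alive at $t$} if all its members are unsaturated in $H_t$.

\begin{lemma}\label{l:survival}
Let $S$ be a set of $k\le d+1$ unsaturated vertices of $H$. For $1\le t\le t_0$,
$$
\pr(S\text{ is alive at }t)=O\big(\ell^{\,x(S)}(t/t_0)^k\big).
$$
\end{lemma}

\begin{proof}
Suppose that $S$ is alive at $t$, and let $p$ be the probability, given $H_t$, that the next step adds an edge meeting $S$. Each vertex of $S$ forms an available pair with at least $U-k-d$ vertices outside $S$. If $H_t$ is not stuck, then \eqref{UA} gives, for some constant $C>0$,
$$
p\ge\frac{k(U-k-d)}{U^2/2}\ge\frac kt-\frac C{t^2}.
$$
If $H_t$ is stuck then $t\le d^2/2$, so $p\ge k/t-C/t^2$ still holds provided we take $C\ge kd^2/2$.

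Let $Z_t=\prod_{v\in S}\ell^{\,d-1-\deg_{H_t}(v)}$ if $S$ is alive at $t$, and $Z_t=0$ otherwise. We always have $Z_{t-1}\le Z_t$, and $Z_{t-1}\le Z_t/\ell$ if the step adds an edge meeting $S$. Hence
$$
\ex(Z_{t-1}\mid H_t)\le Z_t\exp\left(-\Big(1-\frac1\ell\Big)\frac kt+\frac C{t^2}\right).
$$
Iterating from $Z_{t_0}=\ell^{\,x(S)}$, we get $\ex Z_t=O\big(\ell^{\,x(S)}(t/t_0)^{k-k/\ell}\big)$. Here $(t_0/t)^{k/\ell}=O(1)$, because $\log t_0=O(\ell)$. As $Z_t\ge1$ whenever $S$ is alive at $t$, the lemma follows.
\end{proof}

Call a set $S$ of at most $d+1$ unsaturated vertices of $H$ an \emph{obstacle} if $x(S)\ge r$ or if $S$ contains both ends of an edge of $H$. All our errors will be measured by
$$
\Phi_t=\sum_{\text{obstacles $S$ alive at $t$}}t^{-|S|}.
$$

\begin{corollary}\label{c:Phi}
Uniformly for $1\le t\le t_0$, we have $\ex\Phi_t=O\big((\ell/L)^r\big)$.
\end{corollary}

\begin{proof}
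By Lemma~\ref{l:survival}, an obstacle $S$ of size $k$ contributes $O(\ell^{\,x(S)}t_0^{-k})$ to $\ex\Phi_t$. Both $k$ and $x(S)$ are bounded in terms of $d$. By~\eqref{typical}, the number of $k$-sets with $x(S)=m$ is $O(t_0^kL^{-m})$, so those with $m\ge r$ contribute $O((\ell/L)^r)$ in all. Since $H$ has $O(t_0)$ unsaturated vertices and bounded degrees, only $O(t_0^{k-1})$ of the $k$-sets contain an edge. These contribute $O(\ell^{\,dk}/t_0)=O(L^{-r})$.
\end{proof}

\section{Probability of non-saturation}\label{s:sat}

Let $Q_t$ be the number of vertices that have exactly $r$ vacancies in both $H$ and $H_t$. These are the vertices of excess $r-1$ that have received no new edge. In particular, $Q_{t_0}=X_{r-1}$. The next two claims say that $Q_t/(2t-1)$ is nearly a martingale, and that its last value is nearly the indicator $\one_F$.

\begin{claim}\label{c:drift}
For $2\le t\le t_0$,
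$$
\ex(Q_{t-1}\mid H_t)=\frac{2t-3}{2t-1}\,Q_t+O(\Phi_t).
$$
\end{claim}

\begin{proof}
Fix $H_t$ and a vertex $v$ counted by $Q_t$. Let $p_v$ be the probability that the next step adds an edge at $v$, and let $b_k$ be the number of obstacles of size $k$ that contain $v$ and are alive at $t$. It suffices to show that
\begin{equation}\label{pv}
p_v=\frac2{2t-1}+O\left(\frac{b_2}{t^2}+\frac{b_3}{t^3}\right).
\end{equation}
Indeed, $\ex(Q_{t-1}\mid H_t)=\sum_v(1-p_v)$, and in summing the errors over $v$ we count each obstacle at most three times.

Let $u$ and $w$ be unsaturated vertices of $H_t$ other than $v$. We make three observations about $H_t$.
\begin{itemize}
\item[(a)] If $u$ has more than one vacancy, then $\{v,u\}$ is an obstacle, because $x(v)=r-1$ and $x(u)\ge1$.
\item[(b)] If $vu$ is an edge, then $\{v,u\}$ is an obstacle, because every edge at $v$ belongs to $H$.
\item[(c)] If $uw$ is an edge, then $\{v,u,w\}$ is an obstacle. For either $uw$ belongs to $H$, or $u$ has gained an edge and is still unsaturated, in which case $x(u)\ge1$.
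\end{itemize}

Suppose that $H_t$ is not stuck. By~\eqref{vac}, the vertices other than $v$ have $2t-2$ vacancies in total, so (a) gives $2t-1-db_2\le U\le2t-1$. By (b), the number of available pairs containing $v$ is
$$
a=U-1+O(b_2)=2t-2+O(b_2).
$$
By (b) and (c),
$$
A=\binom U2+O(b_2+b_3)=\binom{2t-1}2+O(tb_2+b_3).
$$
Since $p_v=a/A$ and $A=\Omega(t^2)$,
$$
p_v-\frac2{2t-1}=\frac{(2t-1)a-2A}{(2t-1)A}=O\left(\frac{tb_2+b_3}{t^3}\right),
$$
which is~\eqref{pv}.

If $H_t$ is stuck, it has at least $2t+r-2>r$ vacancies. So there is an unsaturated vertex other than $v$, and it must be adjacent to $v$. Then $b_2\ge1$ by (b), while $t\le d^2/2$, and \eqref{pv} is trivial.
\end{proof}

\begin{claim}\label{c:end}
We have $|\one_F-Q_1|\le d\,\Phi_1$.
\end{claim}

\begin{proof}
If $H_1$ is not stuck, it has exactly $r$ vacancies, shared among at least two vertices. Hence $Q_1=0=\one_F$.

Now let $H_1$ be stuck, so that $\one_F=1$. Its unsaturated vertices form a clique $S$ of some size $k$, where $1\le k\le d$, and they have at least $r$ vacancies in total. If $S$ is an obstacle, then $\Phi_1\ge1$, and the claim holds since $0\le Q_1\le d$. Otherwise, none of the $\binom k2$ edges of the clique belongs to $H$. Thus $S$ has at least $r+k(k-1)$ vacancies in $H$, and
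$$
r-1\ge x(S)\ge r+k(k-1)-k=r+k(k-2).
$$
This forces $k=1$ and $x(S)=r-1$. The single vertex of $S$ has exactly $r$ vacancies in $H$ and at least $r$ in $H_1$, so $Q_1=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take expectations in Claim~\ref{c:drift} and divide by $2t-3$. This gives
$$
\frac{\ex Q_{t-1}}{2t-3}-\frac{\ex Q_t}{2t-1}=O\left(\frac{\ex\Phi_t}t\right).
$$
The left side telescopes when summed over $2\le t\le t_0$. With Claim~\ref{c:end}, we obtain
$$
\pr(F\mid H)=\frac{X_{r-1}}{2t_0-1}+O\left(\sum_{t=1}^{t_0}\frac{\ex\Phi_t}t\right)
=\frac{[d-1]_{r-1}}{L^{r-1}}+O\left(\frac{\ell^{\,r+1}}{L^r}\right),
$$
where the second equality uses~\eqref{typical}, Corollary~\ref{c:Phi} and $\log t_0=O(\ell)$. This holds uniformly over all $H$ satisfying~\eqref{typical}. By Lemma~\ref{l:degrees}, the remaining $H$ have total probability $O(L^{-3})=O(L^{-r})$. This proves Theorem~\ref{t:main}, and with it Theorem~\ref{t:RW}.
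\end{proof}

\section{Concluding remarks}

Ruci\'nski and Wormald \cite[Problem 8.1]{RW} ask for the probability of the event $F_k$ that the final graph has exactly $k$ unsaturated vertices. The argument above gives the upper bound
$$
\pr(F_k)=O\big((\ell/L)^{k(k-1)}\big)\qquad\text{for }2\le k\le d.
$$
To see this, take $T=L-K\ell$ with $K=k^2$. The proof of Lemma~\ref{l:degrees}, with the threshold $L^{K-1}$ for $B$, shows that \eqref{typical} holds with probability $1-O(L^{2-K})$, except that now $t_0=\Theta(L^{K+d-1})$. Lemma~\ref{l:survival} is unaffected. On $F_k$ the final graph is $H_1$, and its clique $S$ of unsaturated vertices either contains an edge of $H$ or has $x(S)\ge k(k-1)$. Summing Lemma~\ref{l:survival} with $t=1$ over such $k$-sets, as in Corollary~\ref{c:Phi}, gives the bound. We have not determined the asymptotics of $\pr(F_k)$ for $k\ge2$.

\end{document}
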